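\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\up}{\mathrm{UP}}
\newcommand{\fewp}{\mathrm{FewP}}
\newcommand{\uph}{\mathrm{UPH}}
\newcommand{\auph}{\mathrm{AUPH}}
\newcommand{\pruph}{\mathcal{UPH}}
\newcommand{\promiseup}{\mathrm{Promise\mbox{-}UP}}
\newcommand{\US}{\mathrm{U}\Sigma}
\newcommand{\UPi}{\mathrm{U}\Pi}
\newcommand{\AUS}{\mathrm{AU}\Sigma}
\newcommand{\AUPi}{\mathrm{AU}\Pi}
\newcommand{\PUS}{\mathcal{U}\Sigma}
\newcommand{\Red}{\mathrm{R}}
\newcommand{\hy}{\textrm{-}}

\title{Hierarchical Unambiguity Relative to a Random Oracle}
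\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, relative to a random oracle,
$\up_{\le k}\not\subseteq\conp^{\US^p_{k-1}}$ for every $k\ge1$ with
probability one. In particular, the unambiguous polynomial hierarchy is
infinite. Its alternating and promise versions are infinite as well, and
the three hierarchies are distinct. Our main tool is a lemma that carries
diagonalizations against unambiguous machines over to random oracles.

We also construct an oracle relative to which every level $\AUS^p_k$ of the
alternating unambiguous hierarchy contains a set that is both
$\Sigma^p_k$-simple and $\Pi^p_k$-immune. These results settle the two open
problems in Spakowski and Tripathi's paper \emph{Hierarchical Unambiguity}.
The second result also settles the corresponding problem for every level of
the polynomial hierarchy.
\end{abstract}

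\section{Introduction}

\subsection{Background}

Bennett and Gill~\cite{BG81} showed that $\p$, $\np$, and $\conp$ are
distinct relative to almost every oracle. At the higher levels of the
polynomial hierarchy, the step from one oracle to almost all oracles took
thirty years. Yao~\cite{Yao85} and H{\aa}stad~\cite{Has87} constructed
oracles that separate all levels, and Rossman, Servedio, and
Tan~\cite{RST15} (see also~\cite{HRST17}) proved that a random oracle does
so. Istrate~\cite{Ist26} has recently obtained these random oracle
separations with immunity.

Lange and Rossmanith~\cite{LR94} introduced three unambiguous analogs of
the polynomial hierarchy, $\auph\subseteq\uph\subseteq\pruph$. Spakowski and
Tripathi~\cite{ST07a}, building on Sheu and Long~\cite{SL96}, constructed an
oracle relative to which all three are infinite. In a second
paper~\cite{ST07b} they developed a counting technique for $\uph$. It yields,
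for each $k$, an oracle with $\up_{\le k+1}\not\subseteq\US^p_k$, and it
extends to all levels the separations of Cai, Hemachandra, and
Vysko\v{c}~\cite{CHV93} between adaptive and nonadaptive access. That paper
ends with two problems. One asks whether a random oracle separates the
levels of $\uph$. The other asks for an oracle relative to which all levels
of $\uph$ are separated by sets that are simultaneously simple and immune.
We know of no earlier solution to either.

The first problem has two difficulties that do not arise for the polynomial
hierarchy. The test language must keep its bound on the number of accepting
paths, although we do not control the oracle. Moreover, a constructed oracle
defeats a machine by making it ambiguous a single time, whereas a random
oracle may make that event very unlikely. Beigel~\cite{Bei89} handled the
first difficulty by making witnesses rare, and we use his idea. He stated
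probability one separations of bounded ambiguity classes, among them
$\up\ne\up_{\le2}$. Carleton et al.~\cite{CCH26} report that the published
proof of this separation is flawed and that a corrected proof has been
obtained.

As for the second problem, Ko~\cite{Ko90} and Bruschi~\cite{Bru92} separated
all levels of the polynomial hierarchy by immune sets, and Bruschi also did
so by simple sets. Torenvliet and van Emde Boas~\cite{TvEB85} obtained one
set that is $\np$-simple and $\p$-immune. Buhrman and Torenvliet~\cite{BT99}
obtained an $\np$-simple, $(\np\cap\conp)$-immune set and a
$\Pi^p_2$-simple, $(\Sigma^p_2\cap\Pi^p_2)$-immune set. The levels above the
second, and the existence of an $\np$-simple, $\conp$-immune set, are listed
as open in~\cite[Section~6]{ST07b}.

\subsection{Results}

Our main lemma is Lemma~\ref{lem:main}. It says that a random oracle has
exponentially many regions in which we may arrange a bounded number of
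witnesses as we please, without changing the truth of a given statement of
the polynomial hierarchy. We apply it to the statement that certain machines
are unambiguous and correct on all inputs of the relevant lengths. The
machines then stay unambiguous and correct under all these changes, and the
counting technique of~\cite{ST07b} gives a contradiction.

In Subsection~\ref{sec:bounded} we prove that, with probability one,
\[
 \up^R_{\le k}\not\subseteq\conp^{\US^{p,R}_{k-1}}
 \qquad\text{for every }k\ge1 .
\]
This solves the first problem. It is optimal, since
$\up_{\le k}\subseteq\US^p_k$ relative to every oracle.

Subsections~\ref{sec:smart} and~\ref{sec:adaptive} treat adaptive and
nonadaptive access. Together with Subsection~\ref{sec:bounded}, they show
that every separation in~\cite[Section~4]{ST07b} holds with probability one,
with one restriction. Where that paper allows any polynomial number $k(n)$
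of queries, we need $k(n)=o(\sqrt n/\log n)$.

Subsection~\ref{sec:three} compares the three hierarchies. With probability
one, $\auph^R\subsetneq\uph^R\subsetneq\pruph^R$, and
$\PUS^{p,R}_k\not\subseteq\Pi^{p,R}_k$ for every $k$. So all three
hierarchies are infinite. The last separation is deduced from the circuit
lower bound of~\cite{RST15}. None of our other results uses that bound.

Finally, Section~\ref{sec:immune} solves the second problem in a stronger
form than was asked. Relative to one oracle, every $\AUS^p_k$ contains a set
that is $\Sigma^p_k$-simple and $\Pi^p_k$-immune. This also answers the
questions about the polynomial hierarchy mentioned above.

\section{Preliminaries}

\subsection{Notations}

Let $\Sigma=\{0,1\}$ and $[n]=\{1,\dots,n\}$. We write $\|S\|$ for the size
of a set, and logarithms are to base two. A random oracle $R$ contains each
string independently with probability $1/2$. All machines are clocked by
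nondecreasing polynomials $r$ with $r(n)\ge n$, and $r^{(j)}$ is the
$j$-fold composition of $r$. A computation path includes its queries and the
answers to them. It \emph{appears} under an oracle if these answers are
correct for that oracle.

\begin{definition}[\cite{ST07b}]
For nondeterministic oracle machines $N_1,\dots,N_k$, the \emph{system}
$[A;N_1,\dots,N_k]$ runs $N_1$ with the oracle $L[A;N_2,\dots,N_k]$ and
accepts the language $L[A;N_1,\dots,N_k]$. The language of the system with
no machines is $A$. A system is \emph{unambiguous up to length $w$} if each
$[A;N_i,\dots,N_k]$ has at most one accepting path on every input of length
at most $w$. It is \emph{unambiguous} if this holds for all $w$.
\end{definition}

A \emph{$\Sigma_d$-predicate} $P^A(x)$ consists of $d$ alternating,
polynomially bounded quantifiers, the first existential, followed by a
deterministic polynomial-time test with oracle $A$. A \emph{predicate} is a
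$\Sigma_d$-predicate for some $d$. Predicates are defined for every oracle.
They express membership in $L[A;N_1,\dots,N_k]$, and they are closed under
Boolean operations and polynomially bounded quantification.

A \emph{$(d,w)$-circuit} has $d$ alternating layers of AND and OR gates of
unbounded fan-in, with an OR on top and at most $2^w$ gates in all. Its
bottom layer is fed by decision trees of depth at most $w$. A
$(0,w)$-circuit is a single such tree. As a function of the oracle, a
$\Sigma_d$-predicate on input $x$ is a $(d,w)$-circuit with $w$ polynomial
in $|x|$~\cite{FSS84}. A child of a gate is \emph{decisive} if it is a true
child of an OR or a false child of an AND.

A set is \emph{$\mathcal C$-immune} if it is infinite and has no infinite
subset in $\mathcal C$. It is \emph{$\mathcal C$-simple} if it belongs to
$\mathcal C$ and its complement is $\mathcal C$-immune.

\subsection{Unambiguity Based Hierarchies}

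The class $\up_{\le g(n)}$ is $\np$ restricted to at most $g(n)$ accepting
paths, and $\fewp$ is the union of these classes over all polynomials $g$.

\begin{definition}[\cite{LR94,NR98}]
Level $0$ of each of the following hierarchies is $\p^A$. Each $\Pi$-level
consists of the complements of the sets in the corresponding $\Sigma$-level.
\begin{enumerate}
\item $L\in\AUS^{p,A}_k$ if there are $L'\in\AUPi^{p,A}_{k-1}$ and a
polynomial $r$ such that the number of $y\in\Sigma^{r(|x|)}$ with
$\langle x,y\rangle\in L'$ is one for $x\in L$ and zero for $x\notin L$.
\item $\US^{p,A}_k$ consists of the languages of unambiguous systems
$[A;N_1,\dots,N_k]$.
\item $\PUS^{p,A}_k$ consists of the languages of systems
$[A;N_1,\dots,N_k]$ in which $N_1$ has at most one accepting path on every
input, and each $N_{i+1}$ has at most one accepting path on every query that
$N_i$ asks in the course of these computations.
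\end{enumerate}
The unions of the levels are $\auph^A$, $\uph^A$, and $\pruph^A$,
respectively.
\end{definition}

The following inclusions hold relative to every oracle
(see~\cite{LR94,ST07b}):
\begin{equation}\label{eq:incl}
 \up_{\le k}\subseteq\AUS^p_k\subseteq\US^p_k\subseteq\PUS^p_k
 \subseteq\Sigma^p_k,\qquad \fewp\subseteq\PUS^p_2 .
\end{equation}

\subsection{Smart Reductions}

We write $\Red^p_r(\mathcal C)$ for the closure of $\mathcal C$ under
polynomial-time reductions of type $r$. The types are Turing ($T$),
truth-table ($tt$), and disjunctive truth-table ($dtt$), possibly with a
bound on the number of queries. The type $b$ allows any constant number of
Turing queries. In $\Red^{p,A}_r(\mathcal C)$ the reduction may also query
$A$ directly, and those queries are not counted.

A reduction to a promise problem is \emph{smart}~\cite{GS88}, marked by the
subscript $s$, if all its queries satisfy the promise. Thus a set in
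$\Red^{p,A}_{s,k(n)\hy T}(\promiseup^{\US^{p,A}_{h-1}})$ is decided by a
deterministic machine that asks at most $k(n)$ queries to some
$L[A;N_1,\dots,N_h]$. Here $[A;N_2,\dots,N_h]$ is unambiguous, and $N_1$ has
at most one accepting path on each query that is asked.

\section{Proof Technique}

\subsection{Switching over a Finite Alphabet}

We need H{\aa}stad's switching lemma~\cite{Has87} for variables that range
over a finite alphabet. The proof is Razborov's encoding
argument~\cite{Raz95}, in the form given by Beame~\cite{Bea94}. We include it
because our variables may take values that the restriction never assigns.

Let $\Lambda$ be an alphabet with $a$ letters, and let
$\emptyset\ne\Lambda_0\subseteq\Lambda$. A decision tree over $\Lambda$ asks
for the value of one variable at each node. A \emph{$w$-term} is a
conjunction of at most $w$ conditions $\xi\in Q$ on distinct variables
$\xi$, where each $Q$ meets $\Lambda_0$. A \emph{$q$-restriction} $\rho$
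treats the variables independently. It leaves each one free with probability
$q$, and otherwise assigns it a uniformly random letter of $\Lambda_0$. The
free variables range over all of $\Lambda$.

\begin{lemma}\label{lem:switch}
Let $F$ be a disjunction of $w$-terms, let $0<q\le1/2$, and let $t\ge1$.
Except with probability at most $(4qwa^2)^t$, a $q$-restriction turns $F$
into a function that has a decision tree of depth less than $t$.
\end{lemma}

\begin{proof}
Order the terms and the variables, and consider the following tree. Take the
first term that is not falsified by $\rho$ and the answers so far. Output
$0$ if there is no such term, and output $1$ if all its variables have
values. Otherwise ask for those of its variables that have no value, and
repeat.

Suppose this tree has a path with at least $t$ questions. Fix one and keep
its first $t$ questions. They form consecutive groups that belong to terms
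$T_1,\dots,T_s$. Extend $\rho$ to $\rho'$ by giving each of these $t$
variables a letter of $\Lambda_0$ that satisfies its condition in the term
of its group. For each of them, record its position in that term, whether it
ends its group, and its value on the path. There are at most $(2wa)^t$
possible records.

The record and $\rho'$ determine $\rho$. Indeed, $T_1$ is the first term not
falsified by $\rho'$, so the record identifies the first group. After we
overwrite this group with its values on the path, $T_2$ is the first term
not falsified, and so on. Finally,
$\Pr[\rho]=(q\|\Lambda_0\|/(1-q))^t\Pr[\rho']\le(2qa)^t\Pr[\rho']$. Summing
over all $\rho'$ and all records gives the bound.
\end{proof}

\begin{corollary}\label{cor:round}
Let $d\ge1$ and $16qwa^2\le1$. Suppose that in a $(d,w)$-circuit over
$\Lambda$ every satisfiable path of every decision tree is a $w$-term.
Except with probability at most $2^{-w}$, a $q$-restriction turns the
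circuit into a $(d-1,w)$-circuit.
\end{corollary}

\begin{proof}
Each bottom gate, or its negation, is a disjunction of $w$-terms. Apply
Lemma~\ref{lem:switch} with $t=w$ to each of the at most $2^w$ bottom gates.
\end{proof}

\subsection{Main Lemma}

For $m\ge2$, let $M_m=2^{\lceil m/\log m\rceil}$. Consider the pairs $(h,m)$
with $h\ge1$ and $M_m^{h+1}\le2^{m/2}$. This condition implies $h\le\log m$,
and for fixed $h$ it holds for all large $m$. For such a pair, an
\emph{$(h,m)$-block} is a string $b=1^h0x$ with $|x|=(2h+1)m$. The block $b$
has $M_m$ \emph{rows}. Its $j$th row is the set of the $2m$ strings
$\langle b,j,i\rangle$ with $i\in[2m]$. The \emph{pattern} of $b$ in an
oracle $A$ is the set of rows of $b$ that are subsets of $A$. Our basic test
language is
\[
 W_h(A)=\{b\mid b\text{ is an $(h,m)$-block for some $m$, and its pattern
 in $A$ is nonempty}\}.
\]

\begin{lemma}\label{lem:promise}
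With probability one, there are only finitely many pairs $(h,m)$ for which
some $(h,m)$-block has more than $h$ rows in its pattern in $R$. In
particular, $W_h(R)\in\up^R_{\le h}$ for all $h$.
\end{lemma}

\begin{proof}
For one pair the probability is at most
$2^{(2h+1)m}(M_m2^{-2m})^{h+1}=2^{-m}M_m^{h+1}\le2^{-m/2}$. Since
$\sum_m2^{-m/2}\log m$ converges, the Borel--Cantelli lemma applies. A
machine for $W_h(R)$ guesses a row and checks it, using a table for the
finitely many exceptions.
\end{proof}

For a set $S$ of rows, let $O[S]$ be the union of the oracle $O$ and all
rows in $S$. We write $S+\alpha$ for $S\cup\{\alpha\}$. A
\emph{configuration} on a set $X$ of $(h,m)$-blocks is a set of rows of
these blocks that has at most $h$ rows from each block.

\begin{lemma}\label{lem:main}
With probability one, the following holds for every $h\ge1$, every predicate
$P$, and all sufficiently large $m$. There are a set $X$ of at least
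$2^{m/2}$ $(h,m)$-blocks and an oracle $O$ such that every block of $X$ has
empty pattern in $O$, and
\[
 P^{O[S]}(0^m)=P^R(0^m)\qquad\text{for every configuration $S$ on $X$.}
\]
\end{lemma}

\begin{proof}
There are countably many pairs $h,P$. By the Borel--Cantelli lemma, it
suffices to fix one pair and show that the conclusion fails at $m$ with
probability $2^{-\Omega(m)}$. Let $P$ be a $\Sigma_d$-predicate. Put $M=M_m$
and $p=2^{-2m}$.

We generate $R$ in several steps. First choose the membership of all strings
that lie in no row of an $(h,m)$-block. Next, for each row of an
$(h,m)$-block, choose a uniformly random proper subset of the row, called
its \emph{filler}. Then choose the patterns, putting each row into the
pattern of its block independently with probability $p$. The oracle $R$
contains the whole row if the row is in the pattern, and exactly its filler
otherwise. This produces the uniform distribution.

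Identify patterns with subsets of $[M]$, and let $\Lambda$ be the set of
patterns of size at most $h$. Then $a=\|\Lambda\|\le(M+1)^h=2^{o(m)}$. Each
pattern in $\Lambda$ has probability at least $p^h(1-Mp)\ge\theta$, where
$\theta=p^h/2$. Hence the distribution of a pattern is a mixture that gives
weight $\theta$ to the uniform distribution on $\Lambda$ and weight
$1-\theta$ to some other distribution. Accordingly, declare each block
\emph{active} independently with probability $\theta$, and draw the patterns
of the inactive blocks from the other distribution.

What remains to be chosen are the patterns of the active blocks, which are
independent and uniform on $\Lambda$. The membership of a string in $R$
depends on at most one of them. So $P^R(0^m)$ is a $(d,w)$-circuit over
$\Lambda$ in these variables, where $w\ge m$ is polynomial in $m$. Apply $d$
successive $q$-restrictions with $\Lambda_0=\Lambda$ and
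$q=1/(16wa^2)=2^{-o(m)}$. By Corollary~\ref{cor:round}, except with
probability $d2^{-w}$ the circuit becomes a decision tree $T$ of depth at
most $w$.

Let $Y$ be the set of active blocks that are still free. The blocks belong
to $Y$ independently, each with probability $\theta q^d$. The expectation of
$\|Y\|$ is therefore
\[
 2^{(2h+1)m}\,\theta q^d=2^{m-1}q^d=2^{m-o(m)} .
\]
By Chebyshev's inequality, $\|Y\|\ge2^{m/2}+w$ except with probability
$2^{-\Omega(m)}$. Finally, draw the patterns of the blocks in $Y$ uniformly
from $\Lambda$. This completes the generation of $R$.

Let $X$ consist of the blocks of $Y$ that $T$ does not ask about on these
patterns. Obtain $O$ from $R$ by replacing the content of every row of every
block in $X$ with its filler. For a configuration $S$ on $X$, the oracle
$O[S]$ results from the same choices as $R$, except that the blocks of $X$
receive other patterns from $\Lambda$. So $T$ computes $P^{O[S]}(0^m)$, and
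it follows the same path as it does for $R$.
\end{proof}

A related idea, that constant-depth circuits hardly notice a structure
planted in one of many regions of a random oracle, is used by Aaronson,
Ingram, and Kretschmer~\cite{AIK22}.

We call an oracle \emph{typical} if it satisfies the conclusions of
Lemmas~\ref{lem:promise} and~\ref{lem:main}. A random oracle is typical with
probability one.

\subsection{Insensitivity of Unambiguous Systems}

The next lemma is the counting lemma of Spakowski and
Tripathi~\cite[Lemma~3.1]{ST07b}. We restate it for rows in place of single
strings and for bounded input lengths, and we give a short proof.

\begin{lemma}\label{lem:count}
Let $U$ be a set of rows, and let $r$ clock the machines $N_1,\dots,N_j$,
where $j\ge0$. Suppose that $[O[S];N_1,\dots,N_j]$ is unambiguous up to
length $w$ for every $S\subseteq U$ with $\|S\|\le j+1$. If
$r^{(j)}(|z|)\le w$, then at most $(2w+1)^j$ rows $\alpha\in U$ have the
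property that adding $\alpha$ to $O$ changes the membership of $z$ in
$L[O;N_1,\dots,N_j]$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, the string $z$ lies in at most one row.
Let $j\ge1$ and $t=(2w+1)^{j-1}$. A path of $N_1$ on $z$ has at most $w$
queries. The induction hypothesis applies to each of them, both for the
oracle $O$ and for each oracle $O[\{\alpha\}]$ with $\alpha\in U$. If $z$ is
accepted under $O$, then at most $wt$ rows destroy the accepting path, and
we are done.

Suppose $z$ is rejected under $O$. Let $C$ be the set of rows $\alpha\in U$
such that $z$ has an accepting path $\pi_\alpha$ under $O[\{\alpha\}]$. Fix
$\alpha\in C$. For at most $wt$ rows $\beta$ does $\pi_\alpha$ fail to appear
under $O[\{\alpha,\beta\}]$. Also, $\pi_\alpha$ has a query whose recorded
answer is wrong under $O$. Every $\beta\in C$ with $\pi_\beta=\pi_\alpha$
changes the answer to this query, so there are at most $t$ such $\beta$.

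Hence, for all but $(2w+1)t\|C\|$ of the ordered pairs
$(\alpha,\beta)\in C^2$, the paths $\pi_\alpha$ and $\pi_\beta$ are distinct
and both appear under $O[\{\alpha,\beta\}]$. By unambiguity there is no such
pair. Thus $\|C\|\le(2w+1)t$.
\end{proof}

Most of our applications use the two preceding lemmas in the following
combination.

\begin{lemma}\label{lem:work}
Let $R$ be typical, let $[R;N_2,\dots,N_h]$ be unambiguous, and write
$K(A)=L[A;N_2,\dots,N_h]$. Let $w$ be a polynomial, and let $P$ be a
predicate such that $P^R(0^m)$ is true for all large $m$. Then there is a
polynomial $t$ such that, for all large $m$, there are $X$ and $O$ as in
Lemma~\ref{lem:main} with these properties for every configuration $S$ on
$X$:
\begin{enumerate}
\item $P^{O[S]}(0^m)$ is true.
\item If $b\in X$ has no row in $S$ and $|z|\le w(m)$, then all but at most
$t(m)$ rows $\alpha$ of $b$ satisfy
$z\in K(O[S+\alpha])\Longleftrightarrow z\in K(O[S])$.
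\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ clock the machines, and put $w'=r^{(h-1)}(w(m))$. Apply
Lemma~\ref{lem:main} to the predicate ``$P^A(0^m)$ holds and
$[A;N_2,\dots,N_h]$ is unambiguous up to length $w'$,'' which is true for
$A=R$ and large $m$. Adding at most $h$ rows of $b$ to $S$ gives a
configuration. So Lemma~\ref{lem:count} applies to $O[S]$, with $j=h-1$ and
with $U$ the set of rows of $b$. Take $t(m)=(2w'+1)^{h-1}$.
\end{proof}

\section{Applications}

Whenever we use Lemma~\ref{lem:work}, we let $w=w(m)$ bound the number and
the lengths of the queries on any path of the machines above $K$, on the
test inputs and on the queries arising from them. We write $t=t(m)$ and
$M=M_m$, and we take $m$ large. Note that $M$ exceeds every polynomial in
$m$. For a path of $N_1$, the phrase ``under $A$'' refers to the oracle
$K(A)$.

\subsection{Bounded Ambiguity and the Levels of UPH}\label{sec:bounded}

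The next theorem strengthens \cite[Theorems~4.1 and~4.4]{ST07b} from one
oracle for each level to almost every oracle.

\begin{theorem}\label{thm:main}
With probability one, $\up^R_{\le h}\not\subseteq\conp^{\US^{p,R}_{h-1}}$
for every $h\ge1$.
\end{theorem}

\begin{proof}
Let $R$ be typical, so that $W_h(R)\in\up^R_{\le h}$. Suppose that
$[R;N_2,\dots,N_h]$ is unambiguous and that $N_1$ with oracle $K(R)$ accepts
the complement of $W_h(R)$. Let $P^A(0^m)$ say that, under $A$, the machine
$N_1$ accepts exactly those $(h,m)$-blocks whose pattern in $A$ is empty.
Take $X$ and $O$ from Lemma~\ref{lem:work}, and let $b\in X$.

Under $O$, the machine $N_1$ has an accepting path on $b$. At most $wt<M$
rows of $b$ change the answer to a query on this path. Let $\alpha$ be any
other row of $b$. Then $N_1$ accepts $b$ under $O[\{\alpha\}]$, although the
pattern of $b$ is now nonempty. This contradicts
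Lemma~\ref{lem:work}(1).
\end{proof}

\begin{corollary}\label{cor:uph}
With probability one, the following hold.
\begin{enumerate}
\item For all $j,k\ge1$, $\up^R_{\le j}\subseteq\US^{p,R}_k$ if and only if
$j\le k$.
\item For all $k\ge1$, $\AUS^{p,R}_k\not\subseteq\UPi^{p,R}_k$. The levels
of $\auph^R$ increase strictly, and so do those of $\uph^R$.
\item For every nondecreasing, unbounded, polynomial-time computable
$g\ge1$, we have $\up^R_{\le g(n)}\not\subseteq\conp^{\uph^R}$. In
particular, $\fewp^R\not\subseteq\uph^R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts 1 and 2 follow from Theorem~\ref{thm:main}, from~\eqref{eq:incl}, and
from $\US^p_{k-1}\subseteq\UPi^p_k\subseteq\conp^{\US^p_{k-1}}$. For part 3,
let $W$ be the set of all $b$ such that $b\in W_h(R)$ for some
$h\le g(|b|)$. Then $W\in\up^R_{\le g(n)}$ by Lemma~\ref{lem:promise}. For
each $h$, the sets $W$ and $W_h(R)$ agree on all $(h,m)$-blocks with large
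$m$. So the proof of Theorem~\ref{thm:main} shows that
$W\notin\conp^{\US^{p,R}_{h-1}}$.
\end{proof}

\subsection{Nonadaptive Access versus Smart Adaptive Access}\label{sec:smart}

We turn to the random oracle version of \cite[Theorem~4.10]{ST07b}. The
random choice of one row in each block follows \cite[Lemma~4.12]{ST07b}. A
direct argument takes the place of the gaming lemma of~\cite{CHV93}.

\begin{theorem}\label{thm:smart}
With probability one, for every $h\ge1$ and every polynomial-time computable
$k(n)=o(\sqrt n/\log n)$,
\[
 \Red^p_{(k(n)+1)\hy dtt}(\up^R_{\le h})\not\subseteq
 \Red^{p,R}_{s,k(n)\hy T}(\promiseup^{\US^{p,R}_{h-1}}).
\]
\end{theorem}

\begin{proof}
Let $R$ be typical. For $n=m^2$, put $c=k(n)+1=o(m/\log m)$. The test
language $L(A)$ consists of the strings of length $m^2$ that list $c$
$(h,m)$-blocks, padded with zeros, at least one of which is in $W_h(A)$.
Such a list fits when $m$ is large. The set $L(R)$ belongs to the class on
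the left.

Suppose that a deterministic machine $D$ and a system $[R;N_1,\dots,N_h]$
place $L(R)$ in the class on the right. Let $P^A(0^m)$ say that, on all
inputs of length $m^2$, the machine $D$ decides $L(A)$ correctly with at most
$c-1$ queries to $L[A;N_1,\dots,N_h]$, on each of which $N_1$ has at most one
accepting path. Take $X$ and $O$ from Lemma~\ref{lem:work}. Let $x$ be the
input that lists distinct blocks $b_1,\dots,b_c\in X$. Let $q_1,\dots,q_e$,
where $e<c$, be the counted queries of $D$ on $x$ under $O$.

Choose a row $\alpha_i$ of each $b_i$, uniformly and independently. For
$T\subseteq[c]$, put $O_T=O[\{\alpha_i\mid i\in T\}]$. If $N_1$ accepts $q_j$
under $O_T$, let $\pi(j,T)$ be its first accepting path. We want two
properties.
\begin{enumerate}
\item[(i)] No $\alpha_i$ contains a direct query of $D$ on $x$ under $O$.
\item[(ii)] For all $j$, all $T,T'\subseteq[c]$, and all $l\notin T\cup T'$,
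every query on $\pi(j,T)$ has the same answer under $O_{T'}$ as under
$O_{T'\cup\{l\}}$.
\end{enumerate}
In (ii), neither $\pi(j,T)$ nor $O_{T'}$ depends on $\alpha_l$. So by
Lemma~\ref{lem:work}(2), the probability that (i) or (ii) fails is at most
$(cw+c^24^cwt)/M<1$. Fix rows for which both hold. By (ii), $\pi(j,T)$
appears under $O_{T'}$ for all $T'\supseteq T$. In particular, acceptance of
$q_j$ is monotone in $T$.

We now find sets $[c]=S_0\supseteq S_1\supseteq\dots\supseteq S_e$ with
$\|S_j\|\ge c-j$ such that, for every $T\subseteq S_j$, the queries
$q_1,\dots,q_j$ have the same answers under $O_T$ as under $O$. Let
$S=S_{j-1}$ be given. If $q_j$ is accepted under $O$ or rejected under
$O_S$, take $S_j=S$.

Otherwise, let $T\subseteq S$ be minimal such that $q_j$ is accepted under
$O_T$, and pick $i\in T$. Some query on $\pi(j,T)$ has the wrong recorded
answer under $O_{T-\{i\}}$. Add the elements of $S-T$ one at a time. By
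(ii), that answer is still wrong under $O_{S-\{i\}}$. If $q_j$ were accepted
under $O_{S-\{i\}}$, then $\pi(j,S-\{i\})$ and $\pi(j,T)$ would therefore be
distinct accepting paths, and both would appear under $O_S$. This is
impossible, because $D$ asks $q_j$ under $O_S$, by (i) and the choice of
$S$. So $q_j$ is rejected under $O_{S-\{i\}}$, and we take $S_j=S-\{i\}$.

The set $S_e$ is nonempty, so $x\in L(O_{S_e})$, while $x\notin L(O)$. But
$D$ has the same computation on $x$ under both oracles, a contradiction.
\end{proof}

Taking $k(n)=\lceil\log(n+2)\rceil$ gives the random oracle version of
\cite[Theorem~4.16]{ST07b}.

\begin{corollary}
With probability one, for every $h\ge1$,
\[
 \Red^p_{dtt}(\up^R_{\le h})\not\subseteq
 \Red^{p,R}_{s,b}(\promiseup^{\US^{p,R}_{h-1}}).
\]
\end{corollary}

The consequences that~\cite{ST07b} draws for smart $k$-Turing access and for
one-sided helping (Corollaries~4.5 and~4.17 there) use only inclusions that
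hold relative to every oracle. Hence they too hold with probability one.

\subsection{Adaptive Access versus Nonadaptive Access}\label{sec:adaptive}

As in \cite[Theorem~4.13]{ST07b} and~\cite{CHV93}, the next proof uses the
binary counter of Buhrman, Spaan, and Torenvliet~\cite{BST93}.

\begin{theorem}
With probability one, for all $h,k\ge1$,
\[
 \Red^p_{k\hy T}(\up^R_{\le h})\not\subseteq
 \Red^{p,R}_{(2^k-2)\hy tt}(\np^{\US^{p,R}_{h-1}}).
\]
\end{theorem}

\begin{proof}
Let $R$ be typical. A test input lists an $(h,m)$-block $b_u$ for every
string $u$ of length less than $k$. Its \emph{counter} $e_1\cdots e_k$ is
defined by setting $e_l=1$ if and only if $b_{e_1\cdots e_{l-1}}\in W_h(A)$.
The input belongs to $L(A)$ if $e_k=1$. The set $L(R)$ is in the class on the
left. Suppose $D$ and $[R;N_1,\dots,N_h]$ place it in the class on the right.
Apply Lemma~\ref{lem:work} to the predicate saying that $D$ is correct, with
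at most $2^k-2$ nonadaptive queries, on all lists of $(h,m)$-blocks. Take an
input made of distinct blocks of $X$.

Under $O$ the counter is $0^k$. While the counter has the form $u01^s$, add
one row of $b_u$ to the oracle. The block $b_u$ was empty, and so is every
$b_{u'}$ with $u'$ extending $u1$. Hence the counter becomes $u10^s$. Choose
the row so that it contains no direct query of the current computation of
$D$, and so that it preserves one accepting path for each nonadaptive query
that is currently accepted. This excludes at most $w+2^kwt<M$ rows.

The list of nonadaptive queries never changes, and accepted queries stay
accepted. Each step flips $e_k$, so each step makes a further query
accepted. There are $2^k-1$ steps and at most $2^k-2$ queries, a
contradiction.
\end{proof}

\subsection{Comparing the Three Hierarchies}\label{sec:three}

\begin{theorem}\label{thm:auph}
With probability one, $\p^{\up^R}\not\subseteq\auph^R$.
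\end{theorem}

\begin{proof}
Let $R$ be typical. Let $L(A)$ be the set of lists of $(1,m)$-blocks that
contain a member of $W_1(A)$. Then $L(R)\in\p^{\up^R}$. Suppose that
$L(R)\in\AUS^{p,R}_k$. Define $c_0=0$ and $c_j=3c_{j-1}+1$, and put
$c=c_k+1$.

On a list of $c$ blocks, the $k$ quantifiers unfold into a formula of height
$k$ whose leaves are decision trees of depth at most $w$, where $w$ is
polynomial in $m$. Apply Lemma~\ref{lem:main} to the predicate saying that,
on every list of $c$ $(1,m)$-blocks, this formula is correct and each of its
gates has at most one decisive child. Fix a list of $c$ distinct blocks of
$X$. From now on, configurations use only these blocks.

Put $t_0=w$ and $t_j=3(c_j+1)t_{j-1}$. Let $g$ be a node of height $j$, and
let $S$ be a configuration. A block with no row in $S$ is \emph{critical}
for $(g,S)$ if more than $t_j$ of its rows $\alpha$ give $g$ different values
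under $O[S]$ and $O[S+\alpha]$.

\begin{claim}\label{cl:critical}
At most $c_j$ blocks are critical for $(g,S)$.
\end{claim}

Since the formula is correct and $M>t_k$, all $c>c_k$ blocks are critical
for the root and $S=\emptyset$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:critical}]
At most $w$ rows change the value of a leaf, which settles $j=0$. Let
$j\ge1$. By duality, assume that $g$ is an OR. If $g$ is true under $O[S]$,
then every block critical for $g$ is critical for its true child, and we are
done.

Suppose that $g$ is false and that $s=c_j+1$ blocks are critical. Put
$\tau=t_j+1$. Form a set $C$ by choosing, in each of these blocks, $\tau$
rows that make $g$ true. For $\alpha\in C$, let $g_\alpha$ be the true child
under $O[S+\alpha]$. Put $v=c_{j-1}\tau+st_{j-1}$. By the induction
hypothesis for $(g_\alpha,S+\alpha)$, at most $v$ rows $\beta\in C$ of other
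blocks make $g_\alpha$ false under $O[S+\alpha+\beta]$. By the induction
hypothesis for $(g_\alpha,S)$, at most $v$ rows $\beta\in C$ have
$g_\beta=g_\alpha$.

Each $\alpha$ has $(s-1)\tau=3c_{j-1}\tau+\tau>3v$ partners $\beta\in C$ in
other blocks. Counting ordered pairs, we find $\alpha$ and $\beta$ in
different blocks such that $g_\alpha\ne g_\beta$ and both are true under
$O[S+\alpha+\beta]$. So $g$ has two decisive children, a contradiction.
\end{proof}

For the promise hierarchy we use the second main lower bound
of~\cite{RST15}, which we state for constant depth.

\begin{theorem}[{\cite[Sections~1.2 and~6]{RST15}}]\label{thm:rst}
Fix $d\ge2$. Let $\mathrm{Sipser}_{d,m}$ be the read-once monotone formula
with $d$ alternating layers, bottom AND gates of fan-in $m$, intermediate
fan-in $w_1=\lfloor m2^m\ln2\rfloor$, and top fan-in the integer
$w_0=(\ln2+o(1))2^m$ specified there. Let $n$ be its number of variables.
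Every depth-$d$ circuit of size at most $2^{n^{1/(6(d-1))}}$ whose top gate
has the other type agrees with $\mathrm{Sipser}_{d,m}$ on at most a
$1/2+o(1)$ fraction of the inputs.
\end{theorem}

Our observation is that the gates of this formula almost surely have few
decisive children. Smart queries can therefore evaluate it by the familiar
device of counting down from an upper bound.

\begin{theorem}\label{thm:pruph}
With probability one, $\PUS^{p,R}_k\not\subseteq\Pi^{p,R}_k$ for every
$k\ge1$.
\end{theorem}

\begin{proof}
Fix $k$. Let $F_m$ be $\mathrm{Sipser}_{k+1,m}$ with its top fan-in raised
to $2^m$. Its variables are read from oracle strings
$\langle0^m,v\rangle$, where $v$ is the address of a leaf. (The number $w_1$
is computable in time polynomial in $m$, because $\ln2$ has finite
irrationality measure; cf.~\cite{Ist26}.) The root has depth $0$ and the
bottom gates have depth $k$.

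A bottom gate is decisive with probability $p_k=2^{-m}$. A gate of depth
$i\in[k-1]$ is decisive exactly if it has no decisive child, which has
probability $p_i=(1-p_{i+1})^{w_1}$. By downward induction,
$p_i=2^{-m}(1\pm m^{O(1)}2^{-m})\le2^{1-m}$. Split the children of the root
into at most $m^2$ intervals of length at most $\lceil2^m/m^2\rceil$. Some
interval contains two decisive children with probability $O(1/m^2)$. Some
gate with depth in $[k-1]$ has at least $m^2$ decisive children with
probability at most $2^{O(m)}(2em/m^2)^{m^2}$. Both bounds are summable. So,
with probability one, these events occur for only finitely many $m$.

Let $L(R)$ be the set of triples $\langle0^m,u,v\rangle$ such that $u\le v$
lie in one interval and some child of the root numbered from $u$ to $v$ is
decisive. We show that $L(R)\in\PUS^{p,R}_k$ with probability one. The
machine $N_1$ guesses such a child and tests whether it is decisive. It uses
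a table for the exceptional $m$. For $i\in[k-1]$, the machine $N_{i+1}$
receives a gate $g$ of depth $i$ and a number $j\le m^2$. It guesses $j$
children of $g$ in increasing order and tests that all are decisive. A bottom
gate is tested by reading its variables. Any other gate $g'$ is tested by
asking the next machine $(g',m^2),(g',m^2-1),\dots,(g',1)$, stopping at the
first positive answer; $g'$ is decisive if there is none. Whenever $(g',j)$
is asked, $g'$ has at most $j$ decisive children. So every query has at most
one accepting path, as required.

Suppose that $L(R)\in\Pi^{p,R}_k$ with positive probability. Then one
negated $\Sigma_k$-predicate decides $L(R)$ with positive probability. By
the Lebesgue density theorem, this probability exceeds $0.9$ after we fix
finitely many oracle bits. Let $m$ be so large that these bits are not
variables of $F_m$. The statement that one of the first $w_0$ children of the
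root is decisive is a disjunction of at most $m^2$ instances of $L(R)$.
Polynomial disjunctions preserve $\Pi_k$ form. So we obtain a circuit of
depth $k+1$ and size $2^{m^{O(1)}}$, with an AND on top, that computes this
statement with probability above $0.9$. By averaging, we can fix all oracle
bits other than the variables of $\mathrm{Sipser}_{k+1,m}$ and keep this
bound.

If the root of $\mathrm{Sipser}_{k+1,m}$ is an OR, this circuit contradicts
Theorem~\ref{thm:rst}. If the root is an AND, its negation does.
\end{proof}

\begin{corollary}
With probability one, each of $\auph^R$, $\uph^R$, and $\pruph^R$ has
strictly increasing levels, and
$\auph^R\subsetneq\uph^R\subsetneq\pruph^R$.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:uph} and Theorems~\ref{thm:auph}
and~\ref{thm:pruph} with~\eqref{eq:incl} and $\p^{\up}\subseteq\US^p_2$.
\end{proof}

\section{Simultaneous Immunity and Simplicity}\label{sec:immune}

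Sets of bounded ambiguity cannot serve as test languages here, because no
set in $\up_{\le k}$ is $\up$-immune. Indeed, for an infinite set in this
class, take the largest $j\ge1$ such that infinitely many inputs have exactly
$j$ accepting paths. Those inputs form an infinite subset in $\up$. We use
unambiguous alternating formulas instead.

\begin{theorem}\label{thm:immune}
There is an oracle $A$ such that, for every $k\ge1$, some
$L_k\in\AUS^{p,A}_k$ is $\Pi^{p,A}_k$-immune and has a
$\Sigma^{p,A}_k$-immune complement.
\end{theorem}

Let $I=2^n$ and $J=2^{6n}$. Let $F_{k,n}$ be the read-once monotone formula
with $k$ alternating layers and an OR on top, in which the bottom gates have
fan-in $I$ and all other gates have fan-in $J$. An assignment is
\emph{unambiguous} if it gives every gate at most one decisive child.
Restrictions that preserve unambiguity go back to Sheu and Long~\cite{SL96}
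and were used in~\cite{ST07a}. The version we need follows from
Corollary~\ref{cor:round}.

\begin{lemma}\label{lem:cell}
Let $n$ be larger than a suitable absolute constant, let $k\in[n]$, and put
$t=2^{\lfloor n/2\rfloor}$. There is a distribution on families
$(z_0,z_1,\dots,z_I)$ of unambiguous assignments, with $F_{k,n}(z_0)=0$ and
$F_{k,n}(z_\alpha)=1$ for $\alpha\in[I]$, that has the following property.
For every $(k,t)$-circuit $C$, except with probability $2n2^{-t}$, if
$C(z_0)=1$ then $C(z_\alpha)=1$ for all but at most $t$ values
$\alpha\in[I]$.
\end{lemma}

\begin{proof}
For $k\ge2$ we describe a random reduction of $F_{k,n}$ to $F_{k-1,n}$ that
does not depend on $C$. By duality, assume that the bottom gates are ORs.
Regard each bottom gate as a variable over $\Lambda=\{0\}\cup[I]$. The letter
$0$ sets all its inputs to $0$. A letter $\lambda\in[I]$ sets exactly the
$\lambda$th input to $1$. Let $\Lambda_0=[I]$ and $q=I^{-4}$, and apply a
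$q$-restriction.

A path in a decision tree of $C$ mentions at most $t<I$ inputs of any bottom
gate. So if some letter satisfies its condition on that gate, then some
letter of $\Lambda_0$ does. Also $16qt(I+1)^2\le1$. By
Corollary~\ref{cor:round}, $C$ becomes a $(k-1,t)$-circuit over $\Lambda$,
except with probability $2^{-t}$.

Each AND gate just above the bottom has $qJ=I^2$ free children in
expectation. By the Chernoff bound, all these gates have at least $I$ free
children, except with probability $J^ne^{-I^2/8}\le2^{-t}$. In the
exceptional case, replace the restriction by the one that leaves everything
free. Now keep the first $I$ free children of each such AND gate and confine
them to the letters $0$ and $1$. Give all other free children the letter $1$.
The kept children are Boolean variables, and all other children are true. So
the formula has become $F_{k-1,n}$. An unambiguous assignment to it induces
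an unambiguous assignment to $F_{k,n}$ with the same value.

After $k-1$ such steps, the formula is an OR of $I$ variables. Let $z_0$ be
induced by the zero vector, and let $z_\alpha$ be induced by the $\alpha$th
unit vector. Except with probability $2(k-1)2^{-t}$, the circuit $C$ has
become an OR of decision trees of depth at most $t$. If one of these trees
accepts the zero vector, then it accepts all but $t$ of the unit vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immune}]
Fix a large constant $n_0$. A \emph{cell} is a pair $(k,x)$ with
$1\le k\le|x|$ and $|x|\ge n_0$. The cell stores an assignment to
$F_{k,|x|}$ in the oracle strings $\langle k,x,v\rangle$, where $v$ is the
address of a variable. These strings have length at least $|x|$. Every cell
will be given a family from Lemma~\ref{lem:cell}. A \emph{marking} assigns to
some cells $(k,x)$ a mark $\alpha\in[2^{|x|}]$. It defines the oracle in
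which a cell with mark $\alpha$ stores its $z_\alpha$, an unmarked cell
stores its $z_0$, and no other strings are present. Let
$L_k=\{x\mid(k,x)\text{ is marked}\}$. All stored assignments are
unambiguous, so $L_k\in\AUS^p_k$ relative to this oracle, for every marking.

Let $P_1,P_2,\dots$ enumerate the predicates so that each occurs with
infinitely many odd and infinitely many even indices. We arrange that $P_j$
is a $\Sigma_{k_j}$-predicate with $k_j\le j$, and that $|x|^j+j$ bounds both
the total length of its quantified strings and the time of its test.
\emph{Requirement $j$} asks,
\begin{itemize}
\item for odd $j$, that $P_j$ accept some $x\in L_{k_j}$;
\item for even $j$, that $P_j$ reject some $x\notin L_{k_j}$.
\end{itemize}

Put $\ell_r=2^{2^{2^r}}$, so that $\ell_{r+1}=\ell_r^{\log\ell_r}$. The
\emph{scale} of a string $x$, and of a cell $(k,x)$, is the least $r\ge0$
with $|x|<\ell_{r+1}$. If $r\ge j$ and $x$ has scale at most $r$, then
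$|x|^j+j<\ell_{r+2}$, and so
\begin{equation}\label{eq:local}
 P_j(x)\text{ depends only on cells of scale at most }r+1 .
\end{equation}

An \emph{$r$-marking} marks at most $r^2$ cells, all of scale at most $r^2$.
An \emph{$r$-statement} has one of the following forms, with $j\le r$.
\begin{itemize}
\item ``$P_j$ accepts $y$,'' where $y$ has scale at most $r^2$. Its
\emph{level} is $k_j$.
\item ``$P_j$ accepts no string with scale in $V$,'' where
$V\subseteq[r^2]$ is an interval. Its level is $k_j+1$.
\end{itemize}

\begin{claim}\label{cl:families}
The families can be fixed so that the following holds. Let $r\ge20$, let
$(k,x)$ be a cell of scale at least $r/2$, and consider an $r$-marking that
does not mark this cell. If an $r$-statement of level at most $k$ is true
under this marking, then for all but at most $2^{|x|/2}$ values of $\alpha$
it stays true when we add the mark $\alpha$ to $(k,x)$.
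\end{claim}

Fix such families. We build the marking by a priority argument. At the start
of each stage there is an integer $f$ that bounds the scales of the marked
cells, and no cell of scale at most $f$ will be marked later. Initially
nothing is marked, $f=\max\{20,n_0\}$, and all requirements are \emph{open}.
Acceptance always refers to the current marking.

\medskip\noindent\textbf{Stage.}
Let $r$ be least such that, for some open odd $e$ with $r>f+2e$, the
predicate $P_e$ accepts a string of scale $r$. Such an $r$ exists, since
infinitely many open odd requirements belong to a predicate that accepts
everything. Fix such an $e$. For $j\le e$, define the \emph{window}
\[
 V_j=[\,r-(e-j),\ r+(e-j)(2e+2)\,].
\]
The windows grow as $j$ decreases. They lie above $f$, above $r/2$, and
within $[r^2]$.

Set $i:=e+1$. Repeat the following as long as there is an open odd $j<i$
such that $P_j$ accepts a string with scale in $V_j$. Choose such a $j$ with
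$k=k_j$ as small as possible, and choose such a string $x$.
\begin{enumerate}
\item If $x\in L_k$, set $i:=j$.
\item Otherwise, if $P_{j'}$ rejects $x$ for some open even $j'<j$ with
$k_{j'}=k$, set $i:=j'$.
\item Otherwise set $i:=j$, and mark $(k,x)$ so that these statements stay
true:
\begin{enumerate}
\item $P_j$ accepts $x$;
\item for each open even $j'<j$, $P_{j'}$ accepts each string put into
$L_{k_{j'}}$ during this stage, including $x$ if $k_{j'}=k$;
\item for each open odd $j'<j$ with $k_{j'}<k$, $P_{j'}$ accepts no string
with scale in $V_{j'}$.
\end{enumerate}
\end{enumerate}
When the loop stops, \emph{close} requirement $i$ and set $f:=\max V_i+1$.

\noindent\textbf{End of Stage.}\medskip

We first check that step 3 can be carried out. The pair $(k,x)$ is a cell,
since $|x|\ge\ell_{\lceil r/2\rceil}\ge r>\max\{k,n_0\}$. The loop runs at
least once and at most $e$ times, and $r$ increases from stage to stage. So
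the current marking is an $r$-marking. Statements (a) and (c) are true before
the step, by the choice of $j$ and $x$. The statements (b) are true for $x$
because step 2 did not apply, and for earlier strings because the earlier
rounds preserved them.

By (c) and the choice of $k$, the value of $k$ never decreases during a
stage. Hence all listed statements have level at most $k$. There are at most
$1+e^2+e\le r^2$ of them, and $r^22^{|x|/2}<2^{|x|}$. So
Claim~\ref{cl:families} provides a mark that preserves them all.

The string $x$ of the last round satisfies requirement $i$. This string and
all cells marked in the stage have scale in $V_i$. By~\eqref{eq:local},
requirement $i$ stays satisfied forever. Each requirement is closed at most
once, so the index closed in a stage tends to infinity. Let $A$ be the oracle
of the final marking.

\medskip\noindent\emph{Immunity.}
Let $H\subseteq L_k$ be in $\Pi^{p,A}_k$. Choose an even $j$ with $k_j=k$
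such that $P_j$ accepts the complement of $H$. Requirement $j$ is not
satisfied, so it is never closed. Consider a stage that closes some $i>j$,
and a string $y$ put into $L_k$ in that stage. By (b), $P_j$ accepts $y$ at
the end of the stage. By~\eqref{eq:local} it does so forever, and so
$y\notin H$. All but finitely many stages are of this kind. Thus $H$ is
finite.

\medskip\noindent\emph{Simplicity.}
Let $H\in\Sigma^{p,A}_k$ be disjoint from $L_k$. Choose an odd $j$ with
$k_j=k$ such that $P_j$ accepts $H$. Again $j$ is never closed. Consider a
time after which every stage closes an index greater than $j$, and let
$\sigma$ be the value of $f+2j$ at that time. We show that, at the start of
each later stage, $P_j$ accepts no string with scale in $(\sigma,f+2j]$. At
first this interval is empty.

Suppose the assertion holds at the start of a stage with parameters $r$ and
$e$ that closes $i$, where $e\ge i>j$. By the minimality of $r$, at that
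moment $P_j$ accepts no string with scale in $(\sigma,r)$. The cells marked
in the stage have scale at least $\min V_i\ge\min V_j+1$.
By~\eqref{eq:local}, they do not affect $P_j$ on strings of scale less than
$\min V_j$. When the loop stops, $P_j$ accepts no string with scale in
$V_j$. Finally, $\max V_j\ge\max V_i+2e+2$, which exceeds the new value of
$f+2j$. So the assertion holds at the start of the next stage.

Since $f$ tends to infinity and each value $P_j(x)$ is eventually fixed, $H$
has no string of scale above $\sigma$. Thus $H$ is finite.

\medskip
Cofinite sets are in $\p$. So the two properties just proved also show that
$L_k$ and its complement are infinite.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:families}]
Draw the families of all cells independently. Fix a cell $(k,x)$, and put
$n=|x|$ and $t=2^{\lfloor n/2\rfloor}$. Let $r\ge20$ be at most twice the
scale of $x$, and put $N=\ell_{r^2+3}$. We have $r\le n$. From
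$n\ge\ell_{\lceil r/2\rceil}$ and $r^2+4\le2^{r/2}$ we get $N\le2^{n/4}$.

An $r$-marking together with an $r$-statement can be described by $N$ bits.
The statement concerns fewer than $2^{\ell_{r^2+1}}$ inputs, and on each of
them the resource bound of $P_j$ is below $\ell_{r^2+2}$. So a statement of
level at most $k$ is a $(k,t)$-circuit in the oracle bits. For the second
form we put an OR of fan-in one on top, and missing layers are filled with
gates of fan-in one.

Condition on the families of all other cells. Each marking and statement
then gives a $(k,t)$-circuit in the variables of $(k,x)$, and this circuit
does not depend on the family of $(k,x)$. By Lemma~\ref{lem:cell}, the claim
fails for this cell with probability at most
$n\cdot2^{2^{n/4}}\cdot2n2^{-t}$. There are at most $n2^n$ cells with
$|x|=n$. If $n_0$ is large enough, the sum of these bounds over all cells is
less than one.
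\end{proof}

By~\eqref{eq:incl} and $\Sigma^p_{k-1}\subseteq\Pi^p_k$, the same sets work
for all four hierarchies.

\begin{corollary}
Relative to one oracle, the following holds for every $k\ge1$. Let
$\mathcal C$ be any of $\AUS^p_k$, $\US^p_k$, $\PUS^p_k$, and $\Sigma^p_k$.
Then some $\mathcal C$-simple set is immune to $\mathrm{co}\mathcal C$ and to
$\Sigma^p_{k-1}$. In particular, some $\np$-simple set is $\conp$-immune.
\end{corollary}

\section{Conclusion and Open Problems}

Both problems of~\cite{ST07b} have positive answers, and the answers extend
to all three unambiguous hierarchies. We have not been able to settle the
following two questions.

\begin{enumerate}
\item \textbf{The Position of $\uph$ in the Polynomial Hierarchy.}
Does $\US^{p,R}_k\not\subseteq\Pi^{p,R}_k$ hold with probability one for
$k\ge2$? Theorem~\ref{thm:pruph} gives this for the promise hierarchy, and
Theorem~\ref{thm:immune} gives it for a constructed oracle. The sets that
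separate the levels of $\uph^R$ in Theorem~\ref{thm:main} all lie in
$\np^R$. Our results therefore do not rule out that $\uph^R$ is contained in
a fixed level of the polynomial hierarchy.

\item \textbf{More Queries.}
For which $k(n)$ does Theorem~\ref{thm:smart} hold? Our test input must name
$k(n)+1$ blocks, and each block needs more than $4^{k(n)}$ rows. This limits
the proof to about $\sqrt n$ queries. For a constructed oracle, any
polynomial bound is possible~\cite{ST07b}.
\end{enumerate}

\end{document}
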